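\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\inner}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Alt}{Alt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
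\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Group Invariant Quantum Latin Squares:\\ Higher Rank, Weak Invariance, and Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\'Arnad\'ottir and Roberson proved that $(G,G')$-invariant quantum Latin squares correspond to $*$-isomorphisms of the group algebras, and so exist exactly when $G$ and $G'$ have the same character degrees. Their theorem assumes that the entries have rank one and that the inner products, rather than just their moduli, are invariant. We remove the first assumption and allow projective representations: invariant squares of rank $r$ correspond to $r$-dimensional quantum bijections between twisted group algebras. Up to convex combinations, these squares produce every group invariant quantum correlation. We decide existence in rank two for all groups, and we find the least possible rank for $p$-groups. Without the second assumption, character degrees are no longer an obstruction. Quantum Latin squares with invariant moduli exist for any two nilpotent groups of the same order, for any two groups of the same squarefree order, and for arbitrary groups of the same order once both are multiplied by a suitable cyclic group. Finally, we solve their problem of finding an invariant quantum Latin square that gives a quantum isomorphism of non-isomorphic Cayley graphs. The graphs are the quadratic forms graph $\Quad(m,q)$ and the alternating forms graph $\Alt(m+1,q)$, for $q$ even and $m\ge4$.
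\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quantum Latin square of order $n$ is an $n\times n$ array of vectors in $\C^n$ with an orthonormal basis in every row and every column~\cite{MV}. The projections onto these vectors form a quantum permutation matrix, and hence a quantum strategy for the graph isomorphism game of~\cite{qiso}. Roberson and Schmidt~\cite{RS} singled out the strategies whose correlations are invariant under a group, and observed that these suffice for Cayley graphs. When the rows and columns of a quantum Latin square are indexed by groups $G$ and $G'$, its correlation is invariant exactly when $|\inner{\psi_{a,b}}{\psi_{c,d}}|$ is a function of $a^{-1}c$ and $b^{-1}d$. We call such a square \emph{weakly $(G,G')$-invariant}.

\'Arnad\'ottir and Roberson~\cite{AR} studied the smaller class of \emph{$(G,G')$-invariant} squares, in which the inner product itself is such a function. Their main theorem~\cite[Theorem~7.5 and Corollary~7.6]{AR} identifies these squares, up to isometry, with the $*$-isomorphisms $\C G'\to\C G$. Thus one exists if and only if the two groups have the same character degrees, counted with multiplicity. We know of no later improvement. The theorem has two restrictions: the projections have rank one, and the phases of the inner products are invariant. The resulting squares do not produce all invariant quantum correlations, and it was left open whether they can ever relate two non-isomorphic graphs.

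We first remove the restriction on the rank, and also allow the phases to be twisted by multipliers. Theorem~\ref{thm:main} identifies the invariant squares of rank $r$ with the $r$-dimensional quantum bijections between the twisted group algebras. The case $r=1$ is the projective analog of the main theorem of~\cite{AR}, asked for in Open problem~13.3 there. With higher rank nothing is lost: these squares give all invariant quantum correlations up to convex combinations, and they detect every pair of quantum isomorphic Cayley graphs (Theorem~\ref{thm:all}). We then extend the existence criterion. For arbitrary groups, rank two is possible exactly when the character degrees can be arranged along extended Dynkin diagrams (Theorem~\ref{thm:matching}). For $p$-groups we give a formula for the least possible rank (Theorem~\ref{thm:least}).

Next we stay in rank one and remove the restriction on the phases. One might expect weakly invariant squares to be governed by twisted group algebras, but they are far more plentiful. We construct a single quantum Latin square of order $p^k$ that is weakly invariant for \emph{every} pair of groups of that order (Theorem~\ref{thm:pgroups}). We deduce existence for all pairs of nilpotent groups of equal order, and we also treat all pairs of groups of equal squarefree order. For arbitrary $G$ and $G'$ of equal order, a weakly $(G\times L,G'\times L)$-invariant square exists for some cyclic group $L$. Moreover, the correlation of every invariant square of higher rank is a marginal of the correlation of such a square (Theorem~\ref{thm:stable}). We have not been able to remove $L$ in general, nor to decide existence in every rank $r\ge3$.

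Finally, we solve Open problem~13.1 of~\cite{AR}. For $q$ even, an invariant quantum Latin square gives a quantum isomorphism between Egawa's quadratic forms graph $\Quad(m,q)$~\cite{Egawa} and the alternating forms graph $\Alt(m+1,q)$. These Cayley graphs are non-isomorphic for $m\ge4$. Quantum isomorphic, non-isomorphic distance-regular graphs were previously found by Schmidt~\cite{Schmidt} in diameter two, and by Chan and Martin~\cite{CM} and Gromada~\cite{GroH} in diameter four. The present pairs have unbounded diameter.

Quantum bijections are due to Musto, Reutter and Verdon~\cite{MRV}. It is known that they exist between any two finite-dimensional $C^*$-algebras of equal dimension~\cite{BEHY,Verdon}; our concern is the value of $r$. The proof of Theorem~\ref{thm:main} follows the rank one argument of~\cite{AR}. A related Fourier duality, for quantum association schemes, is developed in~\cite{GroA}.

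Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:rank} classifies the invariant squares of every rank, and Section~\ref{sec:exist} studies which ranks occur. Weakly invariant squares are constructed in Section~\ref{sec:weak}, and the Cayley graphs are treated in Section~\ref{sec:cayley}. Section~\ref{sec:discussion} states what remains open.

\section{Preliminaries}\label{sec:prelims}

Here we recall what we need about correlations and twisted group algebras. Throughout, $G$ and $G'$ are groups of the same finite order $n$, with identity $e$. We write $M_r$ for $M_r(\C)$, and $\tr$ for the normalized trace.

\subsection{Group invariant correlations}

A \emph{quantum permutation matrix} is an array $\cP=(P_{a,b})_{a\in G,b\in G'}$ of orthogonal projections in some $M_N$ whose rows and columns sum to $I$. Its \emph{correlation} consists of the numbers $\tr(P_{a,b}P_{c,d})$. It is a \emph{quantum isomorphism} between digraphs $X$ on $G$ and $Y$ on $G'$ if $P_{a,b}P_{c,d}=0$ whenever $(A_X)_{a,c}\ne(A_Y)_{b,d}$, where $A_X,A_Y$ are the adjacency matrices~\cite{qiso}. Put
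\[
D^{\cP}_{x,y}=\frac1n\sum_{a\in G,\,b\in G'}\tr(P_{a,b}P_{ax,by})\qquad(x\in G,\ y\in G').
\]
The correlation is \emph{$(G,G')$-invariant} if the terms of this sum do not depend on $a,b$, and then $D^\cP$ is its \emph{correlation matrix}. In general $D^\cP$ is the correlation matrix of the average of the correlation over $G\times G'$.

Averaging preserves quantum correlations, and every winning quantum correlation for the bijection game is a convex combination of correlations of quantum permutation matrices (see~\cite[Sections~2 and~3]{AR}). So the set of correlation matrices of all $(G,G')$-invariant quantum correlations is
\begin{equation}\label{eq:Q}
\cQ(G,G')=\conv\{D^\cP:\cP\text{ a quantum permutation matrix}\}.
\end{equation}

The digraph $\Cay(G,C)$ has an arc from $a$ to $ax$ for each $x\in C$. Projections $P,P'$ satisfy $\tr(PP')\ge0$, with equality only if $PP'=0$. Hence $\cP$ is a quantum isomorphism between $\Cay(G,C)$ and $\Cay(G',C')$ if and only if
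\begin{equation}\label{eq:cay}
D^\cP_{x,y}=0\quad\text{whenever exactly one of $x\in C$ and $y\in C'$ holds.}
\end{equation}

\subsection{Twisted group algebras and quantum bijections}

A finite-dimensional $C^*$-algebra has the form $\A=\bigoplus_iM_{d_i}$, and we call the $d_i$ its \emph{degrees}. Its \emph{regular trace} $\Tr_\A(z)=\sum_id_i\Tr(z_i)$ is the trace of left multiplication by $z$.

A \emph{multiplier} of $G$ is a normalized $2$-cocycle $\alpha$ with values in the unit circle. The twisted group algebra $\C^\alpha G$ has a basis of unitaries $u_a$ with $u_e=1$ and $u_au_x=\alpha(a,x)u_{ax}$. Its regular trace is $u_a\mapsto n\delta_{a,e}$. Its degrees are those of the irreducible projective representations with multiplier $\alpha$. For a multiplier $\beta$ of $G'$, we denote the basis of $\C^\beta G'$ by $v_b$.

\begin{definition}[\cite{MRV}, in the form used in~\cite{BEHY}]
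Suppose $\dim\A=\dim\B$. A \emph{quantum bijection of dimension $r$} from $\B$ to $\A$ is a unital $*$-homomorphism $\Phi:\B\to M_r\otimes\A$ such that
\[
(\id\otimes\Tr_\A)\Phi(z)=\Tr_\B(z)I_r\qquad\text{for all }z\in\B.
\]
\end{definition}

The quantum bijections of dimension one are the $*$-isomorphisms. If both algebras are commutative, with minimal projections $\delta_i$ and $\delta'_j$, then $\Phi(\delta'_j)=\sum_iP_{i,j}\otimes\delta_i$ defines a quantum bijection exactly when $(P_{i,j})$ is a quantum permutation matrix.

\section{Quantum Latin Squares of Higher Rank}\label{sec:rank}

In this section we classify the invariant squares of every rank and show that they account for all invariant quantum correlations. We use the quantum Latin isometry squares of~\cite{MV2}, with all entries of equal rank.

\begin{definition}
A \emph{square of rank $r$} is an array $\Psi=(\Psi_{a,b})_{a\in G,b\in G'}$ of isometries from $\C^r$ to a Hilbert space of dimension $rn$, such that the ranges in each row and in each column are mutually orthogonal. It is \emph{$(G,G')$-invariant with multipliers $\alpha,\beta$} if there are $U_{x,y}\in M_r$ with
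\begin{equation}\label{eq:inv}
\Psi_{a,b}^\dagger\Psi_{ax,by}=\alpha(a,x)\overline{\beta(b,y)}\,U_{x,y}\qquad\text{for all }a,x\in G,\ b,y\in G'.
\end{equation}
We call $U$ its \emph{transformation matrix}. If no multipliers are mentioned, they are trivial.
\end{definition}

Note that $U_{x,y}=\Psi_{e,e}^\dagger\Psi_{x,y}$. The projections $\Psi_{a,b}\Psi_{a,b}^\dagger$ form a quantum permutation matrix. Its correlation is invariant, with correlation matrix
\begin{equation}\label{eq:D}
D_{x,y}=\tr(U_{x,y}^\dagger U_{x,y}).
\end{equation}
For $r=1$ and trivial multipliers we recover the squares of~\cite{AR}.

\begin{theorem}\label{thm:main}
An array $(U_{x,y})$ of $r\times r$ matrices is the transformation matrix of a $(G,G')$-invariant square with multipliers $\alpha,\beta$ if and only if
\[
\Phi(v_y)=\sum_{x\in G}U_{x,y}\otimes u_x
\]
defines a quantum bijection from $\C^\beta G'$ to $\C^\alpha G$. This gives a one-to-one correspondence between such squares of rank $r$, up to a global isometry, and quantum bijections of dimension $r$.
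\end{theorem}

\begin{proof}
Let $U$ be the transformation matrix of $\Psi$. Orthogonality in the first column and the first row gives
\begin{equation}\label{eq:border}
U_{x,e}=\delta_{x,e}I,\qquad U_{e,y}=\delta_{y,e}I.
\end{equation}
The first equation says that $\Phi$ is unital, and the second is the trace condition. By~\eqref{eq:inv}, the coefficient of $u_c$ in $\Phi(v_y)\Phi(v_z)$ is
\[
\sum_{xw=c}\alpha(x,w)U_{x,y}U_{w,z}
=\beta(y,z)\,\Psi_{e,e}^\dagger\Big(\sum_{x\in G}\Psi_{x,y}\Psi_{x,y}^\dagger\Big)\Psi_{c,yz}
=\beta(y,z)U_{c,yz}.
\]
So $\Phi$ is multiplicative. Also
\[
U_{x,y}^\dagger=\Psi_{x,y}^\dagger\Psi_{e,e}=\alpha(x,x^{-1})\overline{\beta(y,y^{-1})}\,U_{x^{-1},y^{-1}}.
\]
Since $u_x^\dagger=\overline{\alpha(x,x^{-1})}u_{x^{-1}}$, and likewise for $v_y$, this gives $\Phi(v_y)^\dagger=\Phi(v_y^\dagger)$.

Conversely, let $\Phi$ be a quantum bijection, so that~\eqref{eq:border} holds. Give $\A=\C^\alpha G$ the inner product $\tau(z^\dagger z')$, where $\tau=\frac1n\Tr_\A$. Then $M_r\otimes\A$ acts on $\C^r\otimes\A$ by left multiplication, and this is a $*$-representation. Define
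\[
\Psi_{a,b}\,\xi=\Phi(v_b)(\xi\otimes u_a^\dagger)\qquad(\xi\in\C^r).
\]
As $v_b^\dagger v_{by}=\overline{\beta(b,y)}v_y$, we obtain
\[
\Psi_{a,b}^\dagger\Psi_{ax,by}=\overline{\beta(b,y)}\sum_{c\in G}\tau(u_au_cu_{ax}^\dagger)\,U_{c,y}=\alpha(a,x)\overline{\beta(b,y)}\,U_{x,y}.
\]
Together with~\eqref{eq:border}, this shows that $\Psi$ is an invariant square with transformation matrix $U$. Lastly, $U$ determines all inner products between columns of the matrices $\Psi_{a,b}$, so it determines $\Psi$ up to a global isometry.
\end{proof}

\begin{cor}\label{cor:projective}
Up to isometry, the $(G,G')$-invariant quantum Latin squares with multipliers $\alpha,\beta$ correspond to the $*$-isomorphisms $\C^\beta G'\to\C^\alpha G$. One exists if and only if these algebras have the same multiset of degrees.\qed
\end{cor}

Once the rank is free, trivial multipliers already give everything.

\begin{theorem}\label{thm:all}
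For every quantum permutation matrix $\cP$ there is a $(G,G')$-invariant square with correlation matrix $D^\cP$. Consequently:
\begin{enumerate}
\item $\cQ(G,G')$ is the convex hull of the matrices~\eqref{eq:D}, taken over all quantum bijections from $\C G'$ to $\C G$.
\item $\Cay(G,C)$ and $\Cay(G',C')$ are quantum isomorphic if and only if some such quantum bijection has $U_{x,y}=0$ whenever exactly one of $x\in C$ and $y\in C'$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Let the entries of $\cP$ act on $\C^N$, and put $\cH=\bigoplus_{(g,h)\in G\times G'}\C^N$. Let $\pi(a,b)$ be the unitary that moves the summand $(g,h)$ to the summand $(ag,bh)$. The projections
\[
\tilde P_{a,b}=\bigoplus_{g,h}P_{g^{-1}a,h^{-1}b}=\pi(a,b)\tilde P_{e,e}\pi(a,b)^\dagger
\]
form a quantum permutation matrix. Each has rank $nN$, and $\tr(\tilde P_{a,b}\tilde P_{ax,by})=D^\cP_{x,y}/n$. Choose an isometry $\Psi_{e,e}:\C^{nN}\to\cH$ with the same range as $\tilde P_{e,e}$, and put $\Psi_{a,b}=\pi(a,b)\Psi_{e,e}$. This square is invariant because $\Psi_{a,b}^\dagger\Psi_{ax,by}=\Psi_{e,e}^\dagger\pi(x,y)\Psi_{e,e}$. The two consequences follow from~\eqref{eq:Q}, \eqref{eq:cay} and Theorem~\ref{thm:main}.
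\end{proof}

For abelian groups, \cite[Theorem~9.4]{AR} shows that the Fourier transform takes the classical invariant correlations to the convex hull of those coming from rank one. The full quantum set turns out to be self-dual.

\begin{cor}
Let $G$ and $G'$ be abelian, with normalized character tables $\mathcal C_{\chi,x}=\chi(x)/\sqrt n$ and $\mathcal C'_{\eta,y}=\eta(y)/\sqrt n$. Then $\cQ(G,G')=\mathcal C^\dagger\,\cQ(\widehat G,\widehat{G'})\,\mathcal C'$.
\end{cor}

\begin{proof}
The minimal projections of $\C G$ are $\frac1n\sum_x\overline{\chi(x)}u_x$ for $\chi\in\widehat G$. So the transformation matrices are exactly the arrays
\[
U_{x,y}=\frac1n\sum_{\chi,\eta}\overline{\chi(x)}\,\eta(y)P_{\chi,\eta},
\]
where $\cP=(P_{\chi,\eta})$ is a quantum permutation matrix indexed by $\widehat G\times\widehat{G'}$. Expanding~\eqref{eq:D} gives $D_{x,y}=\frac1n\sum_{\mu,\nu}\overline{\mu(x)}\nu(y)D^\cP_{\mu,\nu}$, that is, $D=\mathcal C^\dagger D^\cP\mathcal C'$. Now take convex hulls.
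\end{proof}

\section{Existence of transformation matrices}\label{sec:exist}

We now ask which ranks occur. Write $\B\to_r\A$ if there is a quantum bijection of dimension $r$ from $\B$ to $\A$, and $\B\leftrightarrow_r\A$ if there is one in each direction. We begin with some standard constructions (compare~\cite{BEHY,MRV,Verdon}).

\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item $\A\to_r\A$ for every $r$. If $\E\to_s\B\to_r\A$, then $\E\to_{rs}\A$.
\item If $\B_1\to_r\A_1$ and $\B_2\to_r\A_2$, then $\B_1\oplus\B_2\to_r\A_1\oplus\A_2$ and $\B_1\otimes M_k\to_r\A_1\otimes M_k$.
\item If a finite group $\Gamma$ has a unitary projective representation $\sigma$ of degree $r$ with multiplier $\gamma$, then $\C^\gamma\Gamma\leftrightarrow_r\C\Gamma$. In particular $M_k\leftrightarrow_k\C^{k^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $z\mapsto I_r\otimes z$ and $(\id\otimes\Phi)\circ\Phi'$. For (2), use $\Phi_1\oplus\Phi_2$ and $\Phi_1\otimes\id$, noting that the regular trace respects direct sums and tensor products. For (3), let $v_g$ and $u_g$ be the bases of $\C^\gamma\Gamma$ and $\C\Gamma$, and use $v_g\mapsto\sigma(g)\otimes u_g$ and $u_g\mapsto\overline{\sigma(g)}\otimes v_g$. The last claim is the case of the clock and shift representation of $\Z_k^2$.
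\end{proof}

For the rest of this section, $\A=\C^\alpha G$ has degrees $d_i$ and $\B=\C^\beta G'$ has degrees $d'_j$. ``Square'' means a $(G,G')$-invariant square with these multipliers. By the lemma, $\B\to_s\C^n\to_r\A$ for $s=\lcm_jd'_j$ and $r=\lcm_id_i$. So squares of some rank always exist.

\begin{definition}
An \emph{$r$-matching} of the degrees is a matrix $(m_{ij})$ of nonnegative integers with
\[
\sum_jm_{ij}d'_j=rd_i\quad\text{for all }i,\qquad\sum_im_{ij}d_i=rd'_j\quad\text{for all }j.
\]
\end{definition}

If $m_{ij}>0$, then $d'_j\le rd_i$ and $d_i\le rd'_j$. Hence a $1$-matching is just a degree preserving bijection, which is the criterion of~\cite{AR}.

\begin{theorem}\label{thm:matching}
If a square of rank $r$ exists, then the degrees have an $r$-matching. The converse holds for $r\le2$.
\end{theorem}

\begin{proof}
Let $\Phi$ be a quantum bijection of dimension $r$. Its $i$-th component $\B\to M_r\otimes M_{d_i}$ is a representation of degree $rd_i$. Let $m_{ij}$ be the multiplicity in it of the $j$-th irreducible representation of $\B$. This gives the first equation. For the second, apply the trace condition to a minimal projection in the $j$-th block of $\B$ and take the trace on $M_r$.

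The converse for $r=1$ is Corollary~\ref{cor:projective}, so let $(m_{ij})$ be a $2$-matching. Form the bipartite multigraph with $m_{ij}$ edges between $i$ and $j$. The degrees $d_i,d'_j$ form a positive eigenvector of its adjacency matrix, with eigenvalue $2$. By Lemma~\ref{lem:ops}(2), it suffices to treat the summands of $\A$ and $\B$ belonging to one connected component.

A connected loopless multigraph with such an eigenvector is an extended Dynkin diagram of type $A$, $D$ or $E$, the double edge being $\tilde A_1$~\cite[Section~1.4]{GHJ}. By the McKay correspondence~\cite{McKay}, it is the graph of a finite subgroup $\tilde\Gamma\le SU(2)$. That is, its vertices are the irreducible representations of $\tilde\Gamma$, and its edges record the tensor product with $\C^2$. Only the cyclic groups of odd order omit $-I$, and their graphs are not bipartite. So $-I\in\tilde\Gamma$, and the bipartition is given by the sign with which $-I$ acts.

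The degrees of the representations of $\tilde\Gamma$ also form a positive eigenvector, and one of them equals $1$. By the Perron--Frobenius theorem, our eigenvector is $k$ times this one for an integer $k$. Put $\Gamma=\tilde\Gamma/\{\pm I\}$. A normalized section $\Gamma\to\tilde\Gamma$ is a projective representation of degree two, with some multiplier $\gamma$. The two sides of the bipartition correspond to the blocks of $\C\Gamma$ and of $\C^\gamma\Gamma$. So our two algebras are $\C\Gamma\otimes M_k$ and $\C^\gamma\Gamma\otimes M_k$, in some order, and Lemma~\ref{lem:ops} finishes the proof.
\end{proof}

To bound the rank, list the degrees of $\A$ as $d(1)\ge\dots\ge d(n)$, where the $i$-th block contributes $d_i^2$ consecutive terms equal to $d_i$. Define $d'(1)\ge\dots\ge d'(n)$ from $\B$ in the same way, and put
\[
\rho=\max_{1\le t\le n}\ \max\left\{\frac{d(t)}{d'(t)},\frac{d'(t)}{d(t)}\right\}.
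\]

\begin{theorem}\label{thm:least}
Every square has rank at least $\rho$. If all the degrees are powers of one prime $p$, as they are for $p$-groups, then the least rank is exactly $\rho$.
\end{theorem}

\begin{proof}
Let $(m_{ij})$ be an $r$-matching and fix $t$. Put $I=\{i:d_i\ge d(t)\}$ and $J=\{j:d'_j\ge d(t)/r\}$. If $i\in I$ and $m_{ij}>0$, then $j\in J$. Therefore
\[
rt\le r\sum_{i\in I}d_i^2=\sum_{i\in I,\,j\in J}d_im_{ij}d'_j\le r\sum_{j\in J}(d'_j)^2,
\]
and so $d'(t)\ge d(t)/r$. By symmetry, $r\ge\rho$.

Now let all degrees be powers of $p$, and write $\rho=p^w$. In the lists above, a block of degree $d$ occupies an interval of $d^2$ positions, and the number of earlier positions is a multiple of $d^2$. Any two such intervals are nested or disjoint. By Lemma~\ref{lem:ops}(2), applied to the maximal intervals, it suffices to prove the following. If $d$ is a power of $p$, and $\E$ has dimension $d^2$ and degrees that are powers of $p$ and at least $d/p^w$, then $\E\leftrightarrow_{p^w}M_d$.

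We use induction on $w$. The claim is clear if $\E=M_d$, which covers $w=0$. Otherwise all degrees of $\E$ are at most $d/p$. The same interval argument splits $\E$ into $p^2$ direct summands of dimension $(d/p)^2$. Induction and Lemma~\ref{lem:ops} now give
\[
\E\ \leftrightarrow_{p^{w-1}}\ \C^{p^2}\otimes M_{d/p}\ \leftrightarrow_p\ M_p\otimes M_{d/p}=M_d.\qedhere
\]
\end{proof}

\begin{example}
With trivial multipliers, the least rank for $(\Z_6,S_3)$ is two. A $2$-matching is given by one copy of $\tilde D_4$ and two copies of $\tilde A_1$. For an abelian group and an extraspecial group of order $p^{2k+1}$, the least rank is $p^k$.
\end{example}

\section{Weakly Invariant Quantum Latin Squares}\label{sec:weak}

We return to rank one, but now ask only for an invariant correlation.

\begin{definition}
A quantum Latin square $(\psi_{a,b})_{a\in G,b\in G'}$ is \emph{weakly $(G,G')$-invariant} if $|\inner{\psi_{a,b}}{\psi_{ax,by}}|^2$ depends only on $x$ and $y$. This number is then the entry $D_{x,y}$ of its correlation matrix.
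\end{definition}

\subsection{Arbitrary groups}

Our first construction trades rank for phases. Distinct elements $f_0,\dots,f_{r-1}$ of an abelian group form a \emph{Sidon set} if the differences $f_k-f_l$ with $k\ne l$ are all distinct.

\begin{theorem}\label{thm:stable}
Let $\Psi$ be a $(G,G')$-invariant square of rank $r$ with correlation matrix $D$. Let $S$ be a finite abelian group containing a Sidon set of size $r$, and put $L=\Z_r\times S$. Then there is a weakly $(G\times L,G'\times L)$-invariant quantum Latin square whose correlation matrix $\tilde D$ satisfies
\[
\sum_{\mu\in L}\tilde D_{(x,\lambda),(y,\mu)}=D_{x,y}\qquad\text{for all }x\in G,\ y\in G',\ \lambda\in L.
\]
\end{theorem}

\begin{proof}
Let $\theta=e^{2\pi i/r}$. The vectors
\[
\xi_{(j,s)}=\frac1{\sqrt r}\sum_{k=0}^{r-1}\theta^{jk}\,\ket k\otimes\ket{s+f_k},\qquad(j,s)\in L,
\]
form an orthonormal basis of $\C^r\otimes\C^S$. Hence
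\[
\psi_{(a,\lambda),(b,\mu)}=(\Psi_{a,b}\otimes I)\,\xi_{\mu-\lambda}
\]
is a quantum Latin square, in dimension $rn|S|=n|L|$. Write $\mu-\lambda=(j,s)$ and $\mu'-\lambda'=(j',s')$. Then
\[
\inner{\psi_{(a,\lambda),(b,\mu)}}{\psi_{(ax,\lambda'),(by,\mu')}}
=\frac1r\sum_{f_k-f_l=s'-s}\theta^{j'l-jk}(U_{x,y})_{k,l}.
\]
If $s=s'$, only the terms with $k=l$ appear, and the sum depends only on $x$, $y$ and $j'-j$. If $s\ne s'$, there is at most one term, and its modulus depends only on $x$, $y$ and $s'-s$. Since $(j'-j,s'-s)=(\mu'-\mu)-(\lambda'-\lambda)$, the square is weakly invariant. Finally, the sum of the squared moduli over $\mu'$ is
\[
\|(U_{x,y}^\dagger\otimes I)\xi_{(j,s)}\|^2=\tr(U_{x,y}U_{x,y}^\dagger)=D_{x,y}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:stable}
For any groups $G$ and $G'$ of the same order, there is a cyclic group $L$ for which a weakly $(G\times L,G'\times L)$-invariant quantum Latin square exists. If $\Cay(G,C)$ and $\Cay(G',C')$ are quantum isomorphic, then $L$ and the square can be chosen to give a quantum isomorphism between $\Cay(G\times L,C\times L)$ and $\Cay(G'\times L,C'\times L)$.
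\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:all} to a permutation matrix, or to the given quantum isomorphism, to obtain an invariant square of some rank $r$. In Theorem~\ref{thm:stable}, take $S=\Z_N$ with $N>2^r$ coprime to $r$, and $f_k=2^k$. The last claim follows from~\eqref{eq:cay}, since $\tilde D_{(x,\lambda),(y,\mu)}\le D_{x,y}$.
\end{proof}

In contrast, multiplying by $L$ never helps to produce an invariant square of rank one, as it merely repeats every character degree $|L|$ times.

\subsection{Nilpotent groups}

For nilpotent groups no extra factor is needed. We use vectors with quadratic phases, as in the construction of mutually unbiased bases in~\cite{WF}. Fix a prime $p$, and put $\zeta=-e^{\pi i/p}$ and $\omega=\zeta^2=e^{2\pi i/p}$.

\begin{lemma}\label{lem:gauss}
Let $S$ be a symmetric $k\times k$ integer matrix. For $t\in\Z^k$, the number $\zeta^{t^TSt}$ depends only on $t$ modulo $p$. If $S$ is invertible modulo $p$, then for every $z\in\F_p^k$,
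\[
\Big|\sum_{t\in\F_p^k}\zeta^{t^TSt}\omega^{z\cdot t}\Big|^2=p^k.
\]
\end{lemma}

\begin{proof}
The first claim holds because $\zeta^{2p}=\zeta^{p^2}=1$. The squared modulus equals $\sum_s\zeta^{s^TSs}\omega^{z\cdot s}\sum_t\omega^{s^TSt}$, and only $s=0$ contributes.
\end{proof}

The \emph{leading term} of a nonzero $x\in\F_p^k$ is the pair $(i,x_i)$, where $i$ is the first index with $x_i\neq0$.

\begin{theorem}\label{thm:pgroups}
There is a quantum Latin square of order $p^k$ which, with suitable labels on its rows and columns, is weakly $(G,G')$-invariant for every pair of groups $G,G'$ of order $p^k$.
\end{theorem}

\begin{proof}
Identify $\F_p$ with $\{0,\dots,p-1\}$. For $x\in\F_p^k$, let $S(x)$ be the $k\times k$ integer Hankel matrix with $S(x)_{u,v}=x_{u+v-k-1}$, where $x_j=0$ for $j\le0$. Define
\[
\psi_{x,y}=p^{-k/2}\sum_{t\in\F_p^k}\zeta^{t^TS(x)t}\,\omega^{(x-y)\cdot t}\,\ket t\qquad(x,y\in\F_p^k).
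\]
With $\Delta=S(x')-S(x)$ and $z=(x'-x)-(y'-y)$, we have
\[
\inner{\psi_{x,y}}{\psi_{x',y'}}=p^{-k}\sum_t\zeta^{t^T\Delta t}\omega^{z\cdot t}.
\]
If $x=x'$, this is $\delta_{y,y'}$. Otherwise, let $x$ and $x'$ first differ in position $i$. Then $\Delta_{u,v}=0$ when $u+v\le k+i$, so the first $i$ rows and columns of $\Delta$ vanish. The remaining block is zero above its antidiagonal, and its antidiagonal entries all equal $x'_i-x_i$. It is therefore invertible modulo $p$. The sum over $t_1,\dots,t_i$ is $p^i$ if $z_1=\dots=z_i=0$, and is zero otherwise. Applying Lemma~\ref{lem:gauss} to the other variables gives
\begin{equation}\label{eq:lead}
|\inner{\psi_{x,y}}{\psi_{x',y'}}|^2=
\begin{cases}
p^{i-k}&\text{if $y'-y$ has the same leading term as $x'-x$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular this is zero when $y=y'$, so we have a quantum Latin square.

Now let $|G|=p^k$. Choose a series $G=G_0\rhd G_1\rhd\dots\rhd G_k=1$ with factors of order $p$, and elements $g_i\in G_{i-1}\setminus G_i$. Every element of $G$ is uniquely of the form $g(x)=g_1^{x_1}\cdots g_k^{x_k}$. If $x$ and $x'$ first differ in position $i$, then $g(x)^{-1}g(x')$ lies in $G_{i-1}\setminus G_i$ and is congruent to $g_i^{x'_i-x_i}$ modulo $G_i$. So $g(x)^{-1}g(x')$ determines the leading term of $x'-x$. Label row $x$ by $g(x)$, and label the columns by $G'$ in the same way. Weak invariance now follows from~\eqref{eq:lead}.
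\end{proof}

The entrywise tensor product of a weakly $(G_1,G_1')$-invariant square and a weakly $(G_2,G_2')$-invariant square is weakly $(G_1\times G_2,G_1'\times G_2')$-invariant. A nilpotent group is the direct product of its Sylow subgroups, so we obtain the following.

\begin{cor}\label{cor:nilpotent}
A weakly $(G,G')$-invariant quantum Latin square exists for any two nilpotent groups of the same order.\qed
\end{cor}

\subsection{Groups of squarefree order}

\begin{theorem}\label{thm:squarefree}
If a weakly $(H,H')$-invariant quantum Latin square exists, then so does a weakly $(\Z_p\rtimes H,\Z_p\rtimes H')$-invariant one, for every prime $p$ and any actions of $H$ and $H'$. In particular, a weakly invariant square exists for any two groups of the same squarefree order.
\end{theorem}

\begin{proof}
Let $(\varphi_{a,b})$ be the given square. Let the actions be $\chi:H\to\F_p^\times$ and $\chi':H'\to\F_p^\times$, so that
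\[
(x,a)^{-1}(x',a')=\big(\chi(a)^{-1}(x'-x),\,a^{-1}a'\big)
\]
in $\Z_p\rtimes H$, and similarly for $H'$. For $s\in\{1,\dots,p-1\}$, the vectors $\xi_s(z)=p^{-1/2}\sum_t\zeta^{st^2}\omega^{zt}\ket t$ with $z\in\F_p$ form an orthonormal basis of $\C^p$. By Lemma~\ref{lem:gauss}, $|\inner{\xi_s(z)}{\xi_{s'}(z')}|^2=1/p$ for $s\ne s'$. Define a quantum Latin square by
\[
\psi_{(x,a),(y,b)}=\varphi_{a,b}\otimes\xi_s(y-sx),\qquad s=\chi'(b)/\chi(a).
\]
Compare this entry with the one at $(x',a'),(y',b')$. The first tensor factors are weakly invariant by hypothesis. The two values of $s$ agree exactly when $\chi(a^{-1}a')=\chi'(b^{-1}b')$. If they differ, the second factors contribute $1/p$ to the squared modulus. If they agree, the contribution is $1$ when $\chi(a)^{-1}(x'-x)=\chi'(b)^{-1}(y'-y)$, and is $0$ otherwise. All these conditions depend only on the two quotients, as required.

A nontrivial group of squarefree order has the form $\Z_p\rtimes H$, where $p$ is the largest prime dividing its order. The last claim follows by induction.
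\end{proof}

\begin{remark}
The groups $\Z_8$, $Q_8$, $\Z_6$ and $S_3$ have trivial Schur multipliers. By Corollary~\ref{cor:projective}, the pairs $(\Z_8,Q_8)$ and $(\Z_6,S_3)$ have no invariant quantum Latin square for any choice of multipliers. Both pairs have weakly invariant ones.
\end{remark}

\section{Cayley Graphs}\label{sec:cayley}

In this section we show that rank one and trivial multipliers already suffice to relate non-isomorphic graphs. Let $q$ be a power of $2$ and let $V=\F_q^m$.

A quadratic form $Q$ on $V$ has the alternating polar form $B_Q(v,w)=Q(v+w)+Q(v)+Q(w)$. Every alternating form is a polar form, and $B_Q=0$ exactly for the $q^m$ forms $\sum_ic_iv_i^2$. The \emph{rank} of $Q$ is the codimension of the subspace $\{v\in\rad B_Q:Q(v)=0\}$. It equals $\rk B_Q$ if $Q$ vanishes on $\rad B_Q$, and $\rk B_Q+1$ otherwise.

\begin{definition}
Let $G$ be the additive group of quadratic forms on $V$. The graph $\Quad(m,q)$ is the Cayley graph of $G$ for the forms of rank $1$ or $2$. Let $G'$ be the additive group of alternating forms on $W=V\oplus\F_q$. The graph $\Alt(m+1,q)$ is the Cayley graph of $G'$ for the forms of rank $2$.
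\end{definition}

Both groups are elementary abelian of order $q^{m(m+1)/2}$. Egawa~\cite{Egawa} proved that $\Quad(m,q)$ is distance-regular with the same intersection array as $\Alt(m+1,q)$; the diameter is $\lceil m/2\rceil$.

We write an element of $G'$ as a pair $(C,\lambda)$, with $C$ an alternating form on $V$ and $\lambda\in V^*$. The pair stands for the form $((v,s),(w,t))\mapsto C(v,w)+t\lambda(v)+s\lambda(w)$. If $\lambda$ vanishes on $\rad C$, then $\lambda=C(\cdot,z)$ for some $z$, so $(z,1)$ is in the radical and the rank is $\rk C$. Otherwise the radical is $\rad C\cap\ker\lambda$, and the rank is $\rk C+2$.

\begin{theorem}\label{thm:quad}
For every $m$ and every even $q$, there is a $(G,G')$-invariant quantum Latin square that gives a quantum isomorphism between $\Quad(m,q)$ and $\Alt(m+1,q)$.
\end{theorem}

\begin{proof}
Fix a nontrivial additive character $\epsilon:\F_q\to\{\pm1\}$. Take a Hilbert space with orthonormal basis $\ket B\otimes\ket v$, where $B$ is an alternating form on $V$ and $v\in V$. Its dimension is $|G|$. Define
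\[
\psi_{Q,(B,\ell)}=\ket{B_Q+B}\otimes q^{-m/2}\sum_{v\in V}\epsilon\big(Q(v)+\ell(v)\big)\ket v.
\]
The inner product of $\psi_{Q,(B,\ell)}$ with $\psi_{Q+R,(B+C,\ell+\lambda)}$ is
\begin{equation}\label{eq:quadU}
U_{R,(C,\lambda)}=\delta_{B_R,C}\;q^{-m}\sum_{v\in V}\epsilon\big(R(v)+\lambda(v)\big),
\end{equation}
which depends only on $R$ and $(C,\lambda)$. For $R=0$ it is $\delta_{C,0}\delta_{\lambda,0}$. For $(C,\lambda)=0$ it vanishes unless $R=\sum_ic_iv_i^2$. In that case it is $\delta_{R,0}$, because squaring permutes $\F_q$. So we have an invariant quantum Latin square.

Suppose $U_{R,(C,\lambda)}\ne0$. Then $B_R=C$. For $w\in\rad C$ and $c\in\F_q$, the substitution $v\mapsto v+cw$ multiplies the sum in~\eqref{eq:quadU} by $\epsilon(c^2R(w)+c\lambda(w))$. Hence $\epsilon(c^2R(w))=\epsilon(c\lambda(w))$ for all $c$, and so $R(w)=0$ if and only if $\lambda(w)=0$. Thus $R$ vanishes on $\rad C$ exactly when $\lambda$ does. The two rank formulas give
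\[
\rk(C,\lambda)=2\lceil\rk R/2\rceil.
\]
In particular $\rk R\in\{1,2\}$ if and only if $\rk(C,\lambda)=2$, which is condition~\eqref{eq:cay}.
\end{proof}

It is known that these graphs are non-isomorphic for $m\ge4$ (see~\cite{Egawa,MPS}). We include a direct proof. Its last step is a form of the magic square argument of Mermin and Peres~\cite{Mermin}, which also underlies the examples in~\cite{qiso}.

For nonzero $f\in W^*$, let $K_f=f\wedge W^*$. This is the group of alternating forms whose restriction to $\ker f$ is zero, and it is a clique of size $q^m$.

\begin{lemma}\label{lem:cliques}
Let $m\ge4$.
\begin{enumerate}
\item Every clique of size $q^m$ in $\Alt(m+1,q)$ is a coset of some $K_f$.
\item Let $F$ and $F'$ be disjoint cosets of $K_f$ and $K_g$. If every vertex of $F'$ has a neighbor in $F$, then $K_f=K_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Translate the clique so that it contains $0$. Each other member has the form $f\wedge g$, and so determines a two-dimensional subspace of $W^*$. Any two of these subspaces meet nontrivially, since otherwise the difference of the forms has rank four. So they all contain a common nonzero $f$, or they all lie in one three-dimensional subspace. In the first case the clique lies in $K_f$. In the second it has at most $q^3$ elements.

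(2) We may assume $F=K_f$. Put $H=\ker f$. By hypothesis, the restriction to $H$ of every form in $F'$ has rank exactly two. If $K_g\ne K_f$, then $h_0=g|_H$ is nonzero, and these restrictions form a coset of $h_0\wedge H^*$ that does not contain $0$. Their common restriction to $\ker h_0$ is therefore nonzero, and has rank two. So the coset contains a form $h_1\wedge h_2$ with $h_0,h_1,h_2$ independent. As $\dim H\ge4$, there is a fourth independent functional $h_3$. The coset then contains $h_1\wedge h_2+h_0\wedge h_3$, which has rank four. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:noniso}
For $m\ge4$, the graphs $\Quad(m,q)$ and $\Alt(m+1,q)$ are not isomorphic.
\end{theorem}

\begin{proof}
Suppose $\vartheta:\Quad(m,q)\to\Alt(m+1,q)$ is an isomorphism. The sets $F_B=\{Q:B_Q=B\}$ partition $\Quad(m,q)$ into cliques of size $q^m$. If $B-B'=f\wedge g$ has rank two, then adding the quadratic form $fg$ takes each vertex of $F_{B'}$ to a neighbor in $F_B$. The forms of rank two generate all alternating forms on $V$. So by Lemma~\ref{lem:cliques}, the sets $\vartheta(F_B)$ are the cosets of a single $K_f$.

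Fix a linear projection $W\to\ker f$. The pullbacks of the alternating forms on $\ker f$ contain exactly one representative of each coset of $K_f$. If two distinct cosets are joined by an edge, then their restrictions to $\ker f$ differ by a form of rank two, so their representatives are adjacent. Applying $\vartheta^{-1}$ gives forms $Q_B\in F_B$ such that $Q_B$ and $Q_{B'}$ are adjacent whenever $\rk(B-B')=2$. For such a pair, $Q_B-Q_{B'}$ vanishes on $\rad(B-B')$. An alternating form with $v$ in its radical is a sum of forms of rank two with $v$ in their radicals. It follows that, for all $B$ and $B'$,
\begin{equation}\label{eq:agree}
Q_B(v)=Q_{B'}(v)\qquad\text{whenever }v\in\rad(B-B').
\end{equation}

Name four of the standard basis vectors of $V$ as $e_{11},e_{12},e_{21},e_{22}$, and define a bilinear form by $T(v,w)=v_{11}w_{22}+v_{12}w_{21}$. Consider the $3\times3$ array of vectors
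\[
z_{s,t}=\sum_{i,j}s_it_je_{ij},\qquad s,t\in\F_2^2\setminus\{0\}.
\]
They all satisfy $T(z_{s,t},z_{s,t})=0$. Each of the six rows and columns has the form $\{v,w,v+w\}$, so $T$ is alternating on its span $L$. Choose a complement $L'$ of $L$ in $V$, and define
\[
B_L(v+v',w+w')=T(v,w+w')-T(w,v')\qquad(v,w\in L,\ v',w'\in L').
\]
This form is alternating, and $B_L(v,\cdot)=T(v,\cdot)$ for all $v\in L$.

Now add up the values of $Q_{B_L}$ on the three vectors of the row or column spanning $L$, over all six $L$. By~\eqref{eq:agree}, each $z_{s,t}$ contributes the same value from its row and from its column, so the total is $0$. On the other hand, the triple $\{v,w,v+w\}$ contributes $B_L(v,w)=T(v,w)$. For row $s$ this is $s_1s_2$, and for column $t$ it is $t_1t_2+t_2t_1=0$. So the total is $\sum_ss_1s_2=1$, a contradiction.
\end{proof}

\begin{example}
For $m=4$ and $q=2$ we obtain two non-isomorphic strongly regular Cayley graphs of $\Z_2^{10}$, with parameters $(1024,155,42,20)$. A $\Z_2^{10}$-invariant quantum Latin square with real entries gives a quantum isomorphism between them.
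\end{example}

\section{Discussion}\label{sec:discussion}

The classification in Theorem~\ref{thm:main} holds for all groups, multipliers and ranks. Our existence results stop short of two natural statements. The first would extend the criterion of~\cite{AR} to every rank.

\begin{prob}
For $r\ge3$, does an $r$-matching of the degrees guarantee an invariant square of rank $r$?
\end{prob}

\noindent This resembles a question of Bakshi and Bhat~\cite{BB}, who ask whether a similar numerical condition guarantees a unitary orthonormal basis for an inclusion of finite-dimensional algebras. The second statement would remove the cyclic factor from Corollary~\ref{cor:stable}.

\begin{prob}
Does a weakly $(G,G')$-invariant quantum Latin square exist whenever $|G|=|G'|$?
\end{prob}

\noindent We do not know the answer for $(\Z_{60},A_5)$. A counterexample could not be explained by any obstruction that survives multiplication by cyclic groups. It would also rule out a quantum Latin square of the same order $n$ in which all entries in different rows and columns have inner product of modulus $1/\sqrt{n-1}$, since such a square is weakly invariant for every pair of groups of order $n$.

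\end{document}
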